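# Explicit construction of a closed fat manifold of dimension six with overtwisted contactisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a closed manifold of dimension six with a fat (that is, elliptic) distribution of corank two, whose bundle of conormal rays is an overtwisted contact manifold. This answers a question of Fernández, del Pino and Zhou. The manifold is the twistor space of a 4-manifold glued from hyperbolic pieces along their boundaries at infinity. The proof uses the tautological forms of a reduced conormal frame bundle and a new criterion for overtwistedness.

## 1. Introduction

A distribution $\mathcal D\subset TM$ is called *fat* if $d\theta|_{\mathcal D}$ is non-degenerate for every local 1-form $\theta$ which annihilates $\mathcal D$ and has no zeros. In corank one these are the contact structures. In corank two, examples are given by holomorphic contact structures and by the distributions underlying elliptic CR manifolds of dimension six. For rank four and corank two, "fat" and "elliptic" have the same meaning.

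Let $\mathcal D^\perp\subset T^*M$ be the annihilator of $\mathcal D$. The tautological 1-form of $T^*M$ determines a hyperplane field on
$$Y(M,\mathcal D)=(\mathcal D^\perp\setminus 0)/\mathbb R_{>0},$$
and this field is a contact structure exactly when $\mathcal D$ is fat. The contact manifold $Y(M,\mathcal D)$ is called the *contactisation* of $\mathcal D$ (see [8]). If $M$ is closed, Gray's theorem shows that it is invariant under deformations of $\mathcal D$ through fat distributions.

Contact manifolds are divided into tight and overtwisted ones, and the latter satisfy an h-principle [1]. Much less is known in higher corank. Martínez-Aguinaga and del Pino [16] proved the h-principle for hyperbolic distributions of rank four and corank two, and conjectured that it fails for elliptic ones. Fernández, del Pino and Zhou [8] used the contactisation to prove rigidity results for submanifolds of fat manifolds. Their basic closed examples are bundles of complex contact elements and odd-dimensional complex projective spaces, whose contactisations are tight. The last question in the introduction of [8] concerns closed manifolds of corank greater than one, and its part (c) is the following.

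**Question 1.1** [8]. *Is there a fat manifold with overtwisted contactisation?*

In this paper we give a positive answer, in the lowest dimension in which a non-zero fat distribution of corank greater than one can exist.

**Theorem 1.2.** *There is a closed oriented 4-manifold $X$ whose twistor space $M$ carries a fat distribution $\mathcal D$ of rank four such that $Y(M,\mathcal D)$ is overtwisted.*

Schmalz and Spiro [22] study an elliptic manifold through a reduction of its conormal frame bundle. This bundle carries a tautological pair of 1-forms, preserved by the natural lifts of all local symmetries. Our construction has a similar description, in the opposite direction: we first write down the bundle and the pair, and then recover the distribution from them.

The construction runs as follows. We glue hyperbolic 4-manifolds along their boundaries at infinity by diffeomorphisms, which need not be conformal. After a modification in a collar, the tautological pair extends across the seam and remains fat. We choose the pieces so that a circle in the seam bounds a totally geodesic plane on one side and is homotopic to a closed geodesic on the other. The lifts of two local Killing fields then sweep out an explicit singular 4-dimensional submanifold of the contactisation, which we call a *pinched tube*. Finally, we show that a pinched tube makes the standard Legendrian unknot loose. By a theorem of Casals, Murphy and Presas [2], this implies overtwistedness.

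Several ingredients have precedents. The non-degeneracy of the twistor connection of a hyperbolic metric is due to Reznikov [21] and was developed by Fine and Panov [10]; for its behaviour at infinity see also [9]. Our gluing is modelled on the invariant contact structures on circle bundles over surfaces studied by Lutz and Giroux [11]. Pinched tubes are relatives of the plastikstufe [20] and of the overtwisted orange [15]. The idea of producing a loose chart by sliding a family of knots across an overtwisted disc comes from [19] (see also [2], [3]). What we add is an exact estimate of the room which this slide needs along the dividing set.

We do not treat higher dimensions or coranks, and we do not claim an h-principle for fat distributions with overtwisted contactisation.

The paper is organized as follows. In §2 we collect definitions. In §3 we construct fat distributions on twistor spaces. In §4 we prove the criterion for overtwistedness, and in §5 we apply it to prove Theorem 1.2. The hyperbolic pieces are constructed in the Appendix.

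On $\mathbb C^n$, with $z=q+ip$, we write $\lambda=\frac12(q\cdot dp-p\cdot dq)$. The angles $\varphi$ and $\chi$ have period $2\pi$.

## 2. First definitions and preliminaries

### 2.1 Tautological pairs

Let $Y\to M$ be a principal $SO(2)$-bundle over a manifold of dimension six. Following [22], we call *tautological pair* a pair $(\varpi^1,\varpi^2)$ of pointwise independent 1-forms on $Y$ which vanish on the fibres and transform under $SO(2)$ by the standard representation. Their common kernel projects onto a distribution $\mathcal D$ of corank two on $M$.

**Lemma 2.1.** *The distribution $\mathcal D$ is fat if and only if $\varpi^1$ is a contact form. In this case its contactisation is $(Y,\ker\varpi^1)$.*

*Proof.* The value of $\varpi^1$ at a point of $Y$ is the pull-back of a covector in $\mathcal D^\perp$. Along a fibre this covector meets each ray of $\mathcal D^\perp$ exactly once. We obtain a diffeomorphism $Y\to Y(M,\mathcal D)$, which takes $\ker\varpi^1$ to the tautological hyperplane field. ∎

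### 2.2 Loose Legendrian submanifolds

Fix a cube $Z\subset(\mathbb R^3,dz-y\,dx)$ and a properly embedded Legendrian arc $\gamma\subset Z$ whose front is a zigzag. Let $\Lambda$ be a connected Legendrian submanifold of a contact 7-manifold. A *loose chart* for $\Lambda$ is a contact embedding of
$$\big(Z\times\{(q,p)\in T^*\mathbb R^2:\ |q|,|p|\le R\},\ \ dz-y\,dx-p\cdot dq\big)$$
under which the preimage of $\Lambda$ is $\gamma\times\{p=0\}$. Here $R$ is a fixed, sufficiently large constant. If such a chart exists, $\Lambda$ is called *loose* [18].

**Theorem 2.2** [2, Theorem 1.1]. *A contact manifold of dimension at least five is overtwisted if and only if the standard Legendrian unknot of a Darboux ball is loose in it.*

## 3. A tautological pair over a twistor space

Let $(X,\bar g)$ be an oriented Riemannian 4-manifold. Denote by $Y\to X$ the $SO(3)$-bundle of triples $(I_1,I_2,I_3)$ of positive orthogonal complex structures on tangent spaces, with $I_1I_2=I_3$. It depends only on the conformal class of $\bar g$. The map $(I_1,I_2,I_3)\mapsto I_3$ makes $Y$ an $SO(2)$-bundle over the twistor space $M$.

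Put $\langle S,S'\rangle=-\frac14\operatorname{tr}SS'$ for skew endomorphisms. The Levi-Civita connection of a metric $g$ in the conformal class gives three 1-forms on $Y$:
$$A_1=\langle\nabla I_2,I_3\rangle,\qquad A_2=\langle\nabla I_3,I_1\rangle,\qquad A_3=\langle\nabla I_1,I_2\rangle .$$
We denote by $\partial_\psi$ the generator of the rotations about $I_1$, so that $A_1(\partial_\psi)=1$. Its flow preserves $A_1$. We shall use the elementary identity
$$\langle[S,I_2],I_3\rangle=2\langle S,I_1\rangle=g(I_1v,w)\qquad\text{for}\quad S=g(v,\cdot)\,w-g(w,\cdot)\,v. \tag{3.1}$$

**Lemma 3.1.** *Let $\rho:X\to\mathbb R$ have $0$ as a regular value, and let $A_j$ be the forms of $g=\rho^{-2}\bar g$ on $\{\rho\neq0\}$. Then $(\rho A_1,\rho A_2)$ extends to a tautological pair on $Y\to M$. If the curvature operator of $g$ is everywhere sufficiently close to that of hyperbolic space, the corresponding distribution is fat.*

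*Proof.* Let $\bar A_j$ be the forms of $\bar g$. The formula for a conformal change of the Levi-Civita connection and (3.1) give
$$\rho A_j=\rho\bar A_j+d\rho\circ I_j .$$
These forms are smooth and pointwise independent on all of $Y$. The first two vanish on the fibres of $Y\to M$ and have the required equivariance. Put $\alpha=\rho A_1$.

Where $\rho\ne0$, the structure equation reads $dA_1=F_1\pm A_2\wedge A_3$, with $F_1=2\langle R(\cdot,\cdot),I_1\rangle$. Thus $\alpha$ is contact if and only if $F_1$ is non-degenerate on $TX$. In curvature $-1$, (3.1) gives $F_1=g(I_1\cdot,\cdot)$, and non-degeneracy is an open condition.

On the hypersurface $\{\rho=0\}\subset Y$, the form $\alpha$ restricts to $d\rho\circ I_1$. This is the pull-back of a contact form on the cosphere bundle of $\rho^{-1}(0)\subset X$, under a submersion whose fibres are the orbits of $\partial_\psi$. Since $\alpha(\partial_\psi)=\rho$, invariance gives $\iota_{\partial_\psi}d\alpha=-d\rho$. Hence along $\{\rho=0\}$
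$$\iota_{\partial_\psi}(\alpha\wedge d\alpha^3)=3\,\alpha\wedge d\rho\wedge d\alpha^2\neq0 .$$
The conclusion follows from Lemma 2.1. ∎

Now let $X$ be closed, and let a hypersurface $\Sigma$ divide it into two parts $X^+$ and $X^-$, possibly disconnected. Assume that the interior of each part has a conformally compact hyperbolic metric. *No relation is assumed between the two conformal structures induced on $\Sigma$.*

Choose a representative of each of these conformal structures. By [13], these choices determine, locally along $\Sigma$, collars in which the two metrics have the form
$$\rho^{-2}(d\rho^2+h^\pm_\rho),\qquad \pm\rho>0,$$
with $h^\pm_\rho$ smooth up to $\rho=0$. Use these collars to define the smooth structure of $X$ along $\Sigma$. Extend $\rho$ to $X$ without further zeros, and extend $h^-_\rho$ smoothly to small positive $\rho$.

Fix a smooth function $\eta_0:\mathbb R\to[0,1]$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $0<\rho\le\varepsilon$ replace $h^+_\rho$ by
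$$h_\rho=(1-\eta)h^+_\rho+\eta\, h^-_\rho,\qquad \eta=\eta_0(\log\rho/\log\varepsilon). \tag{3.2}$$
Call $g$ the resulting metric on $X\setminus\Sigma$. Then $\bar g=\rho^2g$ is smooth on $X$.

**Proposition 3.2.** *For small $\varepsilon$, the pair $(\rho A_1,\rho A_2)$ defines a fat distribution on the twistor space of $X$, with contactisation $(Y,\ker\rho A_1)$.*

*Proof.* For $0<\rho\le\varepsilon$, the metrics $h_\rho$ lie in a compact family independent of $\varepsilon$. Moreover, $\rho\partial_\rho h_\rho$ and $(\rho\partial_\rho)^2h_\rho$ tend uniformly to zero as $\varepsilon\to0$, together with their derivatives along $\Sigma$.

So the intrinsic curvature of the level sets of $\rho$ is $O(\rho^2)$. Their shape operators tend to the identity, with covariant derivatives tending to zero. By the Gauss, Codazzi and Riccati equations, the curvature operator of $g$ tends uniformly to the hyperbolic one, and Lemma 3.1 applies. ∎

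## 4. A contact manifold containing a pinched tube is overtwisted

### 4.1 Pinched tubes

Let $U=\mathbb R\times\{t<3\}$, where $(t,\varphi)$ are polar coordinates in the plane and $\psi$ is the coordinate on $\mathbb R$. Consider a contact form
$$\alpha_0=a(t)\,d\psi+b(t)\,d\varphi,\qquad ab'-a'b>0,$$
such that:

- $a=1$ and $b=t^2/2$ near $t=0$;
- $a$ vanishes only at $t=1$, and $b(1)=1$;
- the only positive zero of $b$ is $t=2$.

Then $\Delta=\{\psi=0,\ t\le2\}$ is an overtwisted disc. We put $T=\{t=1\}\subset U$.

Let $V=U\times\mathbb C^2$, with the contact form $\alpha_V=\alpha_0+\lambda$. The set
$$\Omega=\{(t,w)\in[0,2]\times\mathbb C:\ |w|^2\le 2b(t)\}$$
is a 3-ball whose boundary is smooth except for a conical point at $t=0$. Define
$$j_0:S^1\times\Omega\to V,\qquad j_0(\varphi,t,w)=\big((0,t,\varphi),\,(we^{-i\varphi},\bar w)\big),$$
and let $P_0$ be its image. The map $j_0$ collapses $\{t=0\}$ to the origin and is an embedding elsewhere. It satisfies
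$$j_0^*\alpha_V=\big(b(t)-\tfrac12|w|^2\big)\,d\varphi . \tag{4.1}$$

**Definition 4.1.** A *pinched tube* in a contact 7-manifold $(Y,\ker\alpha)$ is a continuous injection $j:P_0\to Y$ such that:

1. near the origin, $j$ is the restriction of a contact embedding of an open subset of $V$;
2. away from the origin, $j$ is a smooth embedding and $(j\circ j_0)^*\alpha$ is a smooth positive multiple of (4.1).

The next lemma is a form of the coisotropic neighbourhood theorem [12].

**Lemma 4.2.** *A pinched tube extends to a contact embedding of a neighbourhood of $P_0$ in $V$.*

*Proof.* Rescale $\alpha$ so that the multiple in (2) is $1$ and the embedding in (1) preserves the contact forms. Write (4.1) as $s\,d\varphi$, and note that $ds\ne0$ where $s=0$ and $t>0$.

In the symplectisation of $V$, with coordinate $\tau$, consider the cone over $P_0\setminus\{0\}$. It has dimension five, and the symplectic form restricts to $d(e^\tau s)\wedge d\varphi$, which has rank two. Hence the cone is coisotropic, and so is its image in the symplectisation of $Y$.

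At each point of the cone, the linear symplectic isomorphisms extending $dj$ form an affine space. So they can be chosen smoothly, invariantly under dilations, and in agreement with (1) near the origin. Realize them as the differential of a dilation-equivariant diffeomorphism between neighbourhoods.

After pulling back by this diffeomorphism, the two symplectic forms agree along the cone, and hence so do the two Liouville forms. They agree identically over a neighbourhood of the origin. Moser's argument for the linear interpolation of the Liouville forms is equivariant and stationary on these sets, and gives the required embedding. ∎

### 4.2 A loose unknot in the model

**Lemma 4.3.** *There is a Legendrian knot $\kappa\subset U$, meeting $T$ only at the two points $\psi=0$, $\varphi=\pm\pi/2$, with the following properties:*

1. *$\kappa$ is the standard unknot in an open set $O\subset U$, contactomorphic to the standard $\mathbb R^3$, with $O\cap T\subset\{\varphi\ne\pi\}$;*
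2. *there is a contact embedding $Z\subset U$ with $\kappa\cap Z=\gamma$ and $Z\cap T\subset\{\varphi\neq0\}$.*

*Proof.* The surface $\{\psi=0\}$ is convex, with dividing curve $\{t=1\}$. The Legendrian diameter $\{\varphi=\pm\pi/2\}$ cuts $\Delta$ into two halves $\Delta_0$ and $\Delta_\pi$, containing the rays $\varphi=0$ and $\varphi=\pi$ respectively. Let $\kappa$ be $\partial\Delta_0$ with its two corners rounded.

An open disc slightly larger than $\Delta_0$ has a single dividing arc. By Giroux's criterion [11], its $\mathbb R$-invariant neighbourhood $O$ is tight. Hence $O$ is the standard $\mathbb R^3$ [5]. The knot $\kappa$ is topologically trivial in $O$ and crosses the dividing set twice, so $tb(\kappa)=-1$. By [6] it is the standard unknot.

The half-disc $\Delta_\pi$ is attached to $\kappa$ along the diameter, and it has a single dividing arc, with both ends on the diameter. Thus it is a bypass for $\kappa$. By the destabilization lemma for bypasses [7], $\kappa$ is obtained from $\partial\Delta$ by inserting a zigzag and applying a Legendrian isotopy. Both operations take place in the $\mathbb R$-invariant neighbourhood of a disc slightly larger than $\Delta_\pi$. Extending the isotopy to a contact isotopy of this neighbourhood gives (2). ∎

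The plane $\{(w,\bar w)\}\subset\mathbb C^2$ is Lagrangian. After a unitary change of coordinates in $\mathbb C^2$ we may therefore write
$$P_0=\big\{\big((0,t,\varphi),\sqrt{b(t)}\,z\big):\ t\le2,\ (\varphi,z)\in S\big\}, \tag{4.2}$$
where
$$S=\{(\varphi,z)\in S^1\times\mathbb C^2:\ z\in e^{-i\varphi/2}\mathbb R^2,\ |z|\le2\}.$$

**Proposition 4.4.** *For any open neighbourhood $G$ of $S$ there is a compact set $C\subset V$ such that:*

1. *$C\cap(T\times\mathbb C^2)\subset\{(\varphi,z)\in G\}$;*
2. *$C$ contains a Darboux ball, a Legendrian isotopy starting at the standard unknot of this ball, and a loose chart for the final sphere of the isotopy.*

*Proof.* **Step 1: cotangent coordinates.** Apply to the factor $U$ the Reeb flow of $\alpha_0$ for time $p\cdot q/2$. This identifies $(V,\alpha_V)$ with $(U\times T^*\mathbb R^2,\alpha_0-p\cdot dq)$. It preserves $t$, and on $T$ it replaces $\varphi$ by $\varphi+p\cdot q/2$. We use the new coordinates for the rest of the proof. In them, $S$ consists of the points
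$$(\varphi,q,p)=\Big(\beta-\frac{\ell^2}{4}\sin\beta,\ \ \ell\cos\frac\beta2\;e,\ \ -\ell\sin\frac\beta2\;e\Big), \tag{4.3}$$
with $|\beta|\le\pi$, $0\le\ell\le2$ and $e\in\mathbb R^2$ a unit vector.

For $0\le\theta<\pi$ and $|q|\le2$, put
$$H^\theta(q)=\int_{|q|}^2\min\Big(x\tan\frac\theta2,\ \sqrt{4-x^2}\Big)\,dx .$$
Extended by zero, these functions form a continuous path in $C^1(\mathbb R^2)$. They satisfy $H^\theta(0)=\theta$ and $|dH^\theta|\le2$.

The 1-jets $(\pm H^\theta,q,\pm dH^\theta)$ over $\{|q|\le2\}$ lie in $S$. Indeed, computing the integral shows that they are the points (4.3) with $\beta=\pm\theta$, together with those with $\ell=2$ and $|\beta|\le\theta$.

Choose $\theta_1<\pi$ so close to $\pi$ that the 1-jets of $\pm(\pi/\theta_1)H^{\sigma\theta_1}$, $0\le\sigma\le1$, over this disc still lie in $G$. Approximate their radial derivatives by smooth functions supported in $(0,2)$, with the same sign and the same integral. We obtain a smooth family $H_\sigma:\mathbb R^2\to[0,\pi]$, supported in $\{|q|<2\}$, such that
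$$H_0=0,\qquad H_1=\pi\ \text{ near } q=0,\qquad (\pm H_\sigma,q,\pm dH_\sigma)\in G\ \text{ for } |q|\le2. \tag{4.4}$$
Fix also $\epsilon>0$ such that $(0,q,0)\in G$ for $|q|\le2+\epsilon$.

**Step 2: a sphere and two compact sets.** A change of the contact form on $U$ by a positive factor is compensated by multiplying $p$ by the same factor. We may therefore use the standard forms on $O$ and on $Z$.

Choose coordinates on $O$ in which $\kappa$ has front $z=\pm(1-x^2)^{3/2}$. Let $\mu(q)$ be a radially non-increasing function, equal to $1$ for $|q|\le2$, with a simple zero at $|q|=2+\epsilon$. The front
$$z=\pm(\mu(q)-x^2)^{3/2}$$
defines a standard Legendrian unknot $\Lambda\subset O\times T^*\mathbb R^2$. Over $\{|q|\le2\}$ it is the product of $\kappa$ with the zero section. Choose a compact set
$$C_0\subset O\times\{|q|\le2+\epsilon\}$$
containing a small Darboux ball and a Legendrian isotopy from its standard unknot to $\Lambda$.

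By Lemma 4.3 (2), after a rescaling $(q,p)\mapsto(cq,p/c)$ with $c$ small, $\Lambda$ has a compact loose chart
$$C_1\subset Z\times\{q\in\operatorname{int}H_1^{-1}(\pi)\}.$$
At this stage $|p|$ may be large on $C_0$ and $C_1$.

**Step 3: a contact flow.** Let $\xi$ be the contact vector field on $U$ whose Hamiltonian is $b(t)\sin\varphi$ times a cut-off function of $t$, supported near $1$ and equal to $1$ in a smaller neighbourhood. It is complete, and near $T$
$$\xi=\sin\varphi\,\partial_\varphi-\frac{ab\cos\varphi}{ab'-a'b}\,\partial_t .$$
Its flow $\Phi_\tau$ preserves $T$, where it multiplies $\tan(\varphi/2)$ by $e^\tau$. Write $\Phi_\tau^*\alpha_0=c_\tau\alpha_0$. On $T$, the factor $c_\tau$ is the derivative of this circle diffeomorphism. Consequently:

- as $\tau\to+\infty$, we have $\varphi\circ\Phi_\tau\to\pi$ and $c_\tau\to0$ uniformly on compact subsets of $T\cap\{\varphi\ne0\}$;
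- as $\tau\to-\infty$, we have $\varphi\circ\Phi_\tau\to0$ and $c_\tau\to0$ uniformly on compact subsets of $T\cap\{\varphi\ne\pi\}$.

For any function $\tau=\tau(q)$, the map
$$\hat\Phi_\tau(m,q,p)=\big(\Phi_\tau(m),\ q,\ c_\tau(m)\,p+\alpha_0(\xi)|_{\Phi_\tau(m)}\,d\tau\big)$$
is a contactomorphism of $U\times T^*\mathbb R^2$ preserving $T\times T^*\mathbb R^2$.

**Step 4: the isotopy.** For small $\delta>0$ put
$$\Theta_\sigma=\delta+\Big(1-\frac{2\delta}\pi\Big)H_\sigma,\qquad \tau_\sigma=\log\tan\frac{\Theta_\sigma}2,\qquad \tau_*=\log\cot\frac\delta2 .$$
Then $\tau_\sigma=-\tau_*$ where $H_\sigma=0$, and $\tau_\sigma=\tau_*$ where $H_\sigma=\pi$. Define
$$C=\hat\Phi_{-\tau_*}(C_0)\ \cup\bigcup_{0\le\sigma\le1}\hat\Phi_{\tau_\sigma}(\Lambda)\ \cup\ \hat\Phi_{\tau_*}(C_1).$$
Property (2) holds because $\hat\Phi_{\tau_0}=\hat\Phi_{-\tau_*}$ everywhere and $\hat\Phi_{\tau_1}=\hat\Phi_{\tau_*}$ on $C_1$.

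To check (1), let $\delta\to0$, keeping $C_0$, $C_1$ and $H_\sigma$ fixed. We consider only the points of $C$ over $T$.

By Step 3, those of $\hat\Phi_{-\tau_*}(C_0)$ approach $\{(0,q,0):|q|\le2+\epsilon\}\subset G$. Those of $\hat\Phi_{\tau_*}(C_1)$ approach points $(\pi,q,0)$ of the 1-jet of $H_1$, which lie in $G$.

The part of $\hat\Phi_{\tau_\sigma}(\Lambda)$ with $|q|\ge2$ is contained in $\hat\Phi_{-\tau_*}(C_0)$. For $|q|\le2$, its points over $T$ are
$$(\pm\Theta_\sigma,\ q,\ \pm\sin\Theta_\sigma\,d\tau_\sigma)=(\pm\Theta_\sigma,\ q,\ \pm d\Theta_\sigma).$$
By (4.4) these lie in $G$ for small $\delta$. ∎

### 4.3 Conclusion

**Theorem 4.5.** *A contact 7-manifold which contains a pinched tube is overtwisted.*

*Proof.* Let $\mathcal U\subset V$ be the neighbourhood of $P_0$ given by Lemma 4.2. We return to the coordinates of (4.2). Choose a relatively compact neighbourhood $G$ of $S$ such that the set (4.2), with $S$ replaced by $\overline G$, is contained in $\mathcal U$. Let $C$ be as in Proposition 4.4.

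Denote by $E=\frac12(q\partial_q+p\partial_p)$ the Liouville field of $\lambda$. A direct computation shows that
$$-\psi\,\partial_\psi-\frac{a}{ab'-a'b}\,\big(b\,\partial_t+b'E\big)$$
is a contact vector field on $V$. Its flow exists for all positive times and contracts $\psi$ to zero. It preserves $\{0<t<2\}$, where it keeps $(\varphi,z/\sqrt b)$ constant. On compact subsets of $\{t\ne1\}$, the coordinate $t$ tends uniformly to $0$ or $2$, and $z$ tends uniformly to $0$.

By Proposition 4.4 (1), the points of $C$ with $t$ near $1$ satisfy $(\varphi,z/\sqrt b)\in G$. The remaining points converge uniformly to the origin or to $\partial\Delta\times\{0\}$. So the flow eventually carries all of $C$ into $\mathcal U$.

The given manifold therefore contains a loose sphere which is Legendrian isotopic to the standard unknot. It is overtwisted by Theorem 2.2. ∎

## 5. A fat manifold whose contactisation contains a pinched tube

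### 5.1 The manifold $X$

We write the metric of $\mathbb H^4$ as
$$dr^2+\cosh^2r\,(dy^2+\sinh^2y\,d\chi^2)+\sinh^2r\,d\varphi^2,\qquad r,y\ge0. \tag{5.1}$$
The following proposition is proved in the Appendix.

**Proposition 5.1.** *There exist a compact oriented 4-manifold $X_1$ with conformally compact hyperbolic interior, a component $N$ of $\partial X_1$, a hyperbolic metric $h$ on $N$ and a number $L\ge1$ such that:*

1. *the closure of the region $\{\tanh y\le2/5\}$ of (5.1) in the compactification of $\mathbb H^4$ embeds in $X_1$, isometrically on the finite part, with its part at infinity in $N$;*
2. *$(N,h)$ contains an embedded solid torus $\{\cosh y\le4\}$ with metric*
$$dy^2+\sinh^2y\,d\chi^2+L^2\cosh^2y\,d\varphi^2;$$
3. *the coordinates $(\varphi,y,\chi)$ on $N$ given by (1) and by (2) coincide for small $y$.*

Let $X_2=[-\infty,\infty]\times N$, with the hyperbolic metric $dr^2+\cosh^2r\,h$. Attach its end $r=-\infty$ to $X_1$ along $N$, and let $X$ be the double of $X_1\cup X_2$. Take for $X^+$ the union of $X_1$ and the second copy of $X_2$, and for $X^-$ the other two pieces.

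We apply Proposition 3.2, choosing the boundary metrics so that $\rho=e^{-r}$ near $N$ in the region (1), and $\rho=-e^{r}$ near $N$ in $X_2$. From now on $\rho$ denotes these two functions on the whole of the respective regions. This changes the contact form $\alpha=\rho A_1$ only by a positive factor. Near $r=0$ in $X_1$ we shall use $A_1$ itself.

Let $W\subset X$ be the interior of the union of the following three sets:

- the part $\{\rho\ge\varepsilon\}$ of the region (1);
- the part of the collar $\{0\le\rho\le\varepsilon\}$ over a fixed solid torus on which (3) holds;
- the product of $\{r<1\}$ with the solid torus (2), in $X_2$.

By (3.2), on $W\setminus N$ we have
$$g=dr^2+\cosh^2r\,dy^2+k^2d\chi^2+f^2d\varphi^2,\qquad k=\cosh r\sinh y. \tag{5.2}$$
Only $f$ is affected by the interpolation. It is given by
$$f=\sinh r\quad(\rho\ge\varepsilon),\qquad f=L\cosh r\cosh y\quad(\rho<0),\qquad f=\frac{F(\rho,y)}{|\rho|}\quad(|\rho|\le\varepsilon).$$
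Here $F$ is smooth, and $F$, $1/F$ and the $y$-derivatives of $F$ are bounded independently of $\varepsilon$. The function $\rho F_\rho$ and its $y$-derivatives tend uniformly to zero as $\varepsilon\to0$.

We orient $X$ by the orthonormal frame $(e_r,e_\varphi,e_y,e_\chi)$ of (5.2).

### 5.2 A Legendrian submanifold and two Hamiltonians

The rotations in $\varphi$ and $\chi$ and the involution $(\varphi,\chi)\mapsto(-\varphi,-\chi)$ are orientation-preserving isometries of $W$. They lift to $Y|_W$ and preserve the tautological pair. Let $\hat\partial_\varphi$ and $\hat\partial_\chi$ be the lifted Killing fields, and put
$$\xi_1=\hat\partial_\varphi-\partial_\psi,\qquad \xi_2=\hat\partial_\chi-\partial_\psi .$$
These fields generate an action of a torus $\mathbb T$ preserving $\alpha$. Let $\iota$ be the lifted involution followed by $(I_1,I_2,I_3)\mapsto(-I_1,-I_2,I_3)$. It changes the signs of $\alpha$, $\xi_1$ and $\xi_2$.

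Consider the fixed surface $\{\varphi,\chi\in\pi\mathbb Z\}$ of the involution of $W$. On it we let $y$ take both signs, and likewise $r$ in $X_1$. Let $\mathcal L\subset Y$ consist of the frames over this surface with $I_3e_r=e_y$. It is a 3-manifold, open in the fixed set of $\iota$, and hence it is Legendrian.

A frame in $\mathcal L$ is determined by its base point and by an angle $\nu$ such that
$$I_1(\cos\nu\,e_r-\sin\nu\,e_y)=e_\varphi,\qquad I_1(\sin\nu\,e_r+\cos\nu\,e_y)=e_\chi. \tag{5.3}$$

For a Killing field $\xi$ with lift $\hat\xi$ one has $A_1(\hat\xi)=\langle[\nabla\xi,I_2],I_3\rangle$. In the metric (5.2),
$$\nabla\partial_\varphi=df(\cdot)\,e_\varphi-g(e_\varphi,\cdot)\operatorname{grad}f,$$
and the same formula holds for $\partial_\chi$, with $k$ in place of $f$. By (3.1), on $\mathcal L$ we get
$$s:=\alpha(\xi_1)=\rho\Big(f_r\cos\nu-\frac{f_y}{\cosh r}\sin\nu-1\Big), \tag{5.4}$$
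$$\alpha(\xi_2)=\rho\,(\cos\nu\cosh y+\sin\nu\sinh r\sinh y-1). \tag{5.5}$$

Put $u=\tan(\nu/2)$ and $v=\tanh(y/2)$. The bracket in (5.5) vanishes if and only if $v^2+2uv\sinh r-u^2=0$, that is, if $v=e^{-r}u$ or $v=-e^ru$. Therefore $\alpha(\xi_2)$ vanishes on the surface
$$\mathcal S=\big\{\tanh(y/2)=\rho\tan(\nu/2)\big\}\subset\mathcal L, \tag{5.6}$$
which is smooth across $\rho=0$. We use $(\rho,\nu)$ as coordinates on $\mathcal S$.

**Lemma 5.2.** *Let $\rho_*<0$ correspond to $L\sinh r=1$, and let $\varepsilon$ be small. For each $\rho\in(\rho_*,1)$ the function $\nu\mapsto s(\rho,\nu)$ is even and positive at $0$. It has a first positive zero $\nu_*(\rho)<\pi$, which is simple. The part $\{|\nu|\le\nu_*\}$ of $\mathcal S$ lies over $W$. Finally, the set*
$$\Omega'=\{(\rho,\zeta)\in[\rho_*,1]\times\mathbb C:\ |\zeta|\le\nu_*(\rho)\},\qquad \nu_*(\rho_*)=\nu_*(1)=0,$$
*is a 3-ball, and $s$ is a regular defining function of its boundary away from the point $\rho=1$.*

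*Proof.* For $\rho\ge\varepsilon$ we have $s=\rho(\cosh r\cos\nu-1)$, so that $\cos\nu_*=1/\cosh r$. If $|\nu|\le\nu_*$, then
$$|v|\le e^{-r}\tanh(r/2)<1/5,$$
and hence $\tanh|y|<2/5$.

For $|\rho|\le\varepsilon$, formula (5.4) becomes
$$s=(F-\rho F_\rho)\cos\nu-\frac{2\rho F_y}{1+\rho^2}\sin\nu-\rho .$$
For $|\nu|\le2$ we have $y=O(\varepsilon)$ on $\mathcal S$. As a function of $\nu$, $s$ is then uniformly $C^1$-close to $F(\rho,0)\cos\nu$. So it has exactly one zero in $[0,2]$, which is simple, and the corresponding part of $\mathcal S$ lies over $W$.

For $\rho<0$, substituting $v=-e^ru$ in (5.4) gives
$$\frac{s}{|\rho|}=1-L\sinh r-LQ,\qquad Q=\frac{4e^r\cosh^2r\;u^2}{(1+u^2)(1-e^{2r}u^2)} .$$
As $u$ runs through $[0,e^{-r})$, the function $Q$ increases from $0$ to $\infty$, with positive derivative for $u>0$. This gives a unique simple zero whenever $L\sinh r<1$. At $(\rho_*,0)$ we have $\partial s/\partial r\ne0$.

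Since $1+u^2<2e^{-r}\cosh r$, we also have
$$Q=\frac{4e^{-r}\cosh^2r\,\sinh^2(y/2)}{1+u^2}\ \ge\ \cosh r\,(\cosh y-1).$$
Thus $s\ge0$ and $L\ge1$ imply $\cosh y\le3$, so this part lies over $W$ as well. ∎

### 5.3 The tube

Let $x(\rho,\nu)\in\mathcal S$ be the point with coordinates $(\rho,\nu)$. Define
$$J:S^1\times\Omega'\to Y,\qquad J(\varphi,\rho,\nu e^{i\chi})=\exp(\varphi\xi_1+\chi\xi_2)\,x(\rho,\nu).$$

**Lemma 5.3.** *The map $J$ is well defined and collapses $\{\rho=1\}$ to a point $o$. On $\{\rho<1\}$ it is a smooth embedding, with $J^*\alpha=s\,d\varphi$.*

*Proof.* At $x(\rho,0)$, the rotations in $\chi$ fix both the base point and $I_1$. By (5.5), $\xi_2$ vanishes there. The non-zero weights of its action are $\pm1$, on the $(y,\chi)$-plane and on the tangent plane to the sphere of the $I_1$'s. Moreover,
$$\exp(\pi\xi_2)\,x(\rho,\nu)=x(\rho,-\nu).$$
So, in coordinates which linearize this circle action, the fixed component of $x(\rho,\nu)$ is even in $\nu$ and the normal component is odd. It follows that $J$ is well defined and smooth along $\zeta=0$. In the same way, (5.4) shows that $\xi_1$ vanishes at $o=x(1,0)$.

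For $\rho<1$, the base point of $J(\varphi,\rho,\zeta)$ determines $\varphi$ and $\rho$. By (5.3), the vector $-I_1e_\varphi$ has component $\cos\nu$ along $e_r$ and component $-e^{i\chi}\sin\nu$ in the $(y,\chi)$-plane. Since $\nu<\pi$, this determines $\zeta$ smoothly. Hence $J$ has a smooth left inverse and is an embedding.

Finally, $\alpha$ is $\mathbb T$-invariant and vanishes on $T\mathcal L$. Therefore
$$J^*\alpha=\alpha(\xi_1)\,d\varphi+\alpha(\xi_2)\,d\chi=s\,d\varphi. \qquad ∎$$

**Proposition 5.4.** *The image of $J$ is the image of a pinched tube.*

*Proof.* We first find a normal form at $o$. Near $o$, the quotient of $Y$ by the flow of $\partial_\psi$ is symplectic, with form $dA_1$. The torus $\mathbb T$ preserves this form, $\iota$ reverses it, and both fix the image of $o$. The equivariant Darboux theorem, applied to the compact group which they generate, gives coordinates $(\psi,z_1,z_2,z_3)$ centred at $o$ in which $A_1=d\psi+\lambda$ and the group acts linearly.

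The weights of $\mathbb T$ are $\pm(1,0)$ and $\pm(0,1)$ on $TX$, and $\pm(1,1)$ on the sphere of the $I_1$'s. They are distinct, so $\iota$ preserves each of the three weight planes. We may therefore assume that $\iota(\psi,z)=(-\psi,\bar z)$ and $\mathcal L=\{0\}\times\mathbb R^3$.

By (5.4) and (5.5), the quadratic parts of $A_1(\xi_1)$ and $A_1(\xi_2)$ on $\mathcal L$ are $(r^2-\nu^2)/2$ and $(y^2-\nu^2)/2$. This fixes the signs of the weights:
$$A_1(\xi_1)=\tfrac12(|z_1|^2-|z_2|^2),\qquad A_1(\xi_2)=\tfrac12(|z_3|^2-|z_2|^2).$$

With $r$ taking both signs, $\mathcal S$ is a smooth surface through $o$ in $\mathcal L$ on which $A_1(\xi_2)=0$. So near $o$ it is one of the two real planes $z_3=\pm z_2$. After changing the signs of some coordinates, its part $\{r\ge0,\ s\ge0\}$ is $\{z_3=z_2,\ |z_2|\le z_1\}$. Applying $\mathbb T$, we find that near $o$ the map $J$ has the form
$$\psi=0,\qquad z=(te^{i\varphi},\,we^{-i\varphi},\,\bar w),\qquad |w|\le t,$$
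where $(t,w)$ are new coordinates on $\Omega'$ near $\rho=1$. This is exactly $j_0$ near $t=0$.

We have thus identified neighbourhoods of the conical points of $\Omega$ and $\Omega'$. Removing a small cone $\{t<t_0\}$ from either leaves a 3-ball with a corner, attached to the cone along a disc. By the disc theorem, the identification extends to a homeomorphism $\Omega\to\Omega'$ which is a diffeomorphism away from the conical points.

Under this map, $s$ and $b-|w|^2/2$ are regular defining functions of the same boundary, both positive inside. Their ratio is therefore smooth and positive. Together with Lemma 5.3, this verifies Definition 4.1. ∎

### 5.4 Conclusion

*Proof of Theorem 1.2.* Let $X$ be the closed manifold of §5.1, and take $\varepsilon$ small. By Proposition 3.2, the twistor space of $X$ carries a fat distribution of rank four with contactisation $(Y,\ker\alpha)$. By Proposition 5.4, $Y$ contains a pinched tube. By Theorem 4.5, it is overtwisted. ∎

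## Appendix. Two right-angled polyhedra

We prove Proposition 5.1. The use of reflection groups generated by chains of spheres goes back to Gromov, Lawson and Thurston [14]. Related reflection groups were used by Douba, Lee, Marquis and Ruffoni to obtain the Pontryagin sphere as a limit set. The passage from polyhedra to manifolds is the standard one of [4].

For a large integer $n$, define $A,B,C,C',L>0$ by
$$B^2\Big(1-\cos\frac{2\pi}n\Big)=1,\qquad C^2=A^2+B^2-1,\qquad C'^2=B^2-1,$$
$$A^2\Big(1-\cos\frac\pi n\Big)=C'^2\Big(\cosh\frac{L\pi}n-1\Big)=1-B^2\Big(1-\cos\frac\pi n\Big).$$
As $n\to\infty$, the last quantity tends to $3/4$. Hence
$$A/C\to\sqrt3/2,\qquad B/C\to1/2,\qquad C'\to\infty,\qquad L\to\sqrt3 .$$

For integers $j\equiv k\pmod2$, consider the unit spacelike vectors
$$v_{jk}=\big(Ae^{i\pi j/n},\,Be^{i\pi k/n},\,C\big)\in\mathbb R^{4,1},$$
$$v'_{jk}=\Big(Be^{i\pi k/n},\ C'\sinh\frac{L\pi j}n,\ C'\cosh\frac{L\pi j}n\Big)\in\mathbb R^{3,1}.$$
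They define polyhedra
$$\Pi=\{x\in\mathbb H^4:\langle x,v_{jk}\rangle\le0\ \text{ for all } j,k\},\qquad \Pi'=\{x\in\mathbb H^3:\langle x,v'_{jk}\rangle\le0\ \text{ for all } j,k\}.$$
Let $\mathcal V$ be the finite set of pairs $(j,k)$ modulo $2n$, with $j\equiv k\pmod 2$.

**The angles.** Both $\langle v_{00},v_{jk}\rangle$ and $\langle v'_{00},v'_{jk}\rangle$ vanish for the six pairs $(0,\pm2)$ and $(\pm1,\pm1)$. Both are decreasing functions of $|j|$ and $|k|$, when periodic indices are taken in $[-n,n]$. For fixed $(j,k)$ both tend to $1-(3j^2+k^2)/4$.

This limit is at most $-2$ for $(2,0)$, $(1,3)$ and $(0,4)$. So, for large $n$, the products are less than $-1$ for all non-zero pairs other than the six above. By symmetry, in each family two distinct walls are either orthogonal or have disjoint closures.

**The manifold $X_1$.** Let $\overline\Pi$ be the closure of $\Pi$ in the closed ball. Take one copy of $\overline\Pi$ for each element of $(\mathbb Z/2)^{\mathcal V}$. Glue two copies along the face $v\in\mathcal V$ whenever their labels differ only in the entry $v$.

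The walls through any point are mutually orthogonal. Hence the result $X_1$ is a compact manifold, locally modelled on the compactification of $\mathbb H^4$. It is oriented by the parity of the labels.

In the coordinates (5.1), a point of $\mathbb H^4$ is
$$x=(\sinh r\,e^{i\varphi},\ \cosh r\sinh y\,e^{i\chi},\ \cosh r\cosh y).$$
Therefore
$$\langle x,v_{jk}\rangle\le\cosh r\,(A+B\sinh y-C\cosh y).$$
The function $\frac{\sqrt3}2+\frac12\sinh y-\cosh y$ is negative unless $\tanh y=1/2$. So, for large $n$, the closure of $\{\tanh y\le2/5\}$ lies in $\overline\Pi$ and misses all its walls.

Let $Q$ be the component of $\overline\Pi\cap\partial\mathbb H^4$ containing the circle $y=0$. The copies of $Q$ form a closed submanifold $N\subset\partial X_1$. We show below that $Q$ meets every wall, so $N$ is connected. This proves (1).

**The hyperbolic metric on $N$.** Write a point of $\mathbb H^3$ as
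$$(\sinh y\,e^{i\chi},\ \cosh y\sinh L\varphi,\ \cosh y\cosh L\varphi).$$
In these coordinates the metric is the one in Proposition 5.1 (2). Let $Q'$ be the quotient of $\Pi'$ by the translation $\varphi\mapsto\varphi+2\pi$. Its faces are indexed by $\mathcal V$ and lie at distance at least $\operatorname{arsinh}C'$ from the axis $y=0$. Thus $Q'$ contains $\{\cosh y\le4\}$ in its interior for large $n$.

To compare $Q$ with $Q'$, let $n\to\infty$ near one wall; all walls of a family are equivalent by symmetry. After rescaling, the spheres at infinity of the walls of $\Pi$ converge to the spheres of radius $1/\sqrt2$ centred on a planar triangular lattice of side $1$. In a suitably normalized upper half-space model, the walls of $\Pi'$ converge to the upper halves of the same spheres. In both cases the $y$-lines converge to the vertical lines.

Since $1/\sqrt2>1/\sqrt3$, the limit balls cover the plane of their centres. The upper boundary of their union is a graph over this plane. Its faces meet transversally and project to the regular hexagonal tiling.

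Consequently, for large $n$, each of $Q$ and $Q'$ is a solid torus bounded by a graph $y=y(\varphi,\chi)$, with hexagonal faces indexed by $\mathcal V$. The two projected tilings of the $(\varphi,\chi)$-torus are small perturbations of the same tiling, so they are isotopic as labelled tilings. Spreading this isotopy along the $y$-direction gives a homeomorphism $Q\to Q'$ which respects the labels and is the identity in the coordinates $(\varphi,y,\chi)$ for small $y$.

Gluing copies of $Q'$ by the same rule as before gives a closed hyperbolic 3-manifold, and the homeomorphism $Q\to Q'$ induces a homeomorphism from $N$ onto it. In dimension three, this homeomorphism can be approximated by a diffeomorphism without changing it near the circles $y=0$, where it is already one [17]. The pull-back $h$ of the hyperbolic metric satisfies (2) and (3). ∎

## References

[1] M. S. Borman, Y. Eliashberg and E. Murphy, *Existence and classification of overtwisted contact structures in all dimensions*, Acta Math. 215 (2015).

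[2] R. Casals, E. Murphy and F. Presas, *Geometric criteria for overtwistedness*, J. Amer. Math. Soc. 32 (2019).

[3] R. Chiang and K. Niederkrüger, *An overtwisted convex hypersurface in higher dimensions*, arXiv preprint.

[4] M. W. Davis, *The Geometry and Topology of Coxeter Groups*, Princeton University Press, 2008.

[5] Y. Eliashberg, *Classification of contact structures on $\mathbb R^3$*, Internat. Math. Res. Notices (1993).

[6] Y. Eliashberg and M. Fraser, *Topologically trivial Legendrian knots*, J. Symplectic Geom. 7 (2009).

[7] J. B. Etnyre and K. Honda, *Knots and contact geometry I: torus knots and the figure eight knot*, J. Symplectic Geom. 1 (2001).

[8] E. Fernández, Á. del Pino and W. Zhou, *The h-principle fails for prelegendrians in corank 2 fat distributions*, arXiv:2511.17780.

[9] J. Fine, *Knots, minimal surfaces and J-holomorphic curves*, arXiv:2112.07713.

[10] J. Fine and D. Panov, *Symplectic Calabi–Yau manifolds, minimal surfaces and the hyperbolic geometry of the conifold*, J. Differential Geom. 82 (2009).

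[11] E. Giroux, *Structures de contact sur les variétés fibrées en cercles au-dessus d'une surface*, Comment. Math. Helv. 76 (2001).

[12] M. J. Gotay, *On coisotropic imbeddings of presymplectic manifolds*, Proc. Amer. Math. Soc. 84 (1982).

[13] C. R. Graham and J. M. Lee, *Einstein metrics with prescribed conformal infinity on the ball*, Adv. Math. 87 (1991).

[14] M. Gromov, H. B. Lawson and W. Thurston, *Hyperbolic 4-manifolds and conformally flat 3-manifolds*, Publ. Math. IHÉS 68 (1988).

[15] K. Honda and Y. Huang, *Bypass attachments in higher-dimensional contact topology*, arXiv:1803.09142.

[16] J. Martínez-Aguinaga and Á. del Pino, *Convex integration with avoidance and hyperbolic (4,6) distributions*, arXiv:2112.14632.

[17] J. Munkres, *Obstructions to the smoothing of piecewise-differentiable homeomorphisms*, Ann. of Math. 72 (1960).

[18] E. Murphy, *Loose Legendrian embeddings in high dimensional contact manifolds*, arXiv:1201.2245.

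[19] E. Murphy, K. Niederkrüger, O. Plamenevskaya and A. I. Stipsicz, *Loose Legendrians and the plastikstufe*, Geom. Topol. 17 (2013).

[20] K. Niederkrüger, *The plastikstufe – a generalization of the overtwisted disk to higher dimensions*, Algebr. Geom. Topol. 6 (2006).

[21] A. G. Reznikov, *Symplectic twistor spaces*, Ann. Global Anal. Geom. 11 (1993).

[22] G. Schmalz and A. Spiro, *Explicit construction of a Chern-Moser connection for CR manifolds of codimension two*, arXiv preprint, September 2002.
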